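\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CV}{Cov}

\begin{document}

\title{Face percolation on hyperplane tessellations:\\
Euler characteristic and thresholds\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Colour the $n$-dimensional faces of a hyperplane tessellation of $\R^d$ black,
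independently with probability $p$. Simulations of several percolation models
suggest that a zero of the mean Euler characteristic approximates the threshold
at which large surfaces appear. We prove that in this model the approximation
becomes exact as $d\to\infty$. If the hyperplanes have at most $e^{\sqrt d}$
directions, then the threshold for black surfaces to span large boxes is
$n/d+O(\log\log d/\log d)$, uniformly in $n$, in the tessellation and in the
coefficient field. For $n/d$ bounded away from $0$ and $1$, the mean Euler
characteristic has a zero exponentially close to $n/d$. For stationary hyperplane
tessellations with arbitrary directions we show that the dominant Betti number
changes near this zero. As a special case we obtain the limiting values of the
homological percolation thresholds of plaquette percolation on the torus.
\end{abstract}

\section{Introduction}\label{secintro}

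Let $X$ be a {\em hyperplane tessellation} of $\R^d$, that is, the system of cells
cut out by a locally finite family of hyperplanes in general position. All cells
are assumed to be bounded. The cubic tessellation is the simplest example, and
stationary Poisson hyperplane processes provide random ones, see
\cite[Chapter 10]{SW}.

Fix $n\in\{1,\dots,d-1\}$ and $p\in[0,1]$. In the {\em $n$-percolation} model of
Last and Ochsenreither \cite{LO}, each $n$-dimensional face of $X$ is {\em black}
with probability $p$ and {\em white} otherwise, independently of the others. A face
of lower dimension is black if it lies in a black $n$-face, and a face of higher
dimension is black if all its $n$-faces are. Let $Z$ be the union of the black
faces. The percolation problem for this model asks when $Z$ contains
$n$-dimensional surfaces that span large boxes. For $n=1$ this is bond percolation.
On the cubic tessellation it is the {\em plaquette percolation} of \cite{ACCFR}.

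The mean Euler characteristic $\delta_0(p)$ of $Z$ per unit volume is a local
quantity, and it is computed in \cite{LO}. That work was prompted by the
observation of Neher, Mecke and Wagner \cite{NMW} that on many lattices a zero of
the mean Euler characteristic lies close to the critical probability. Bobrowski and
Skraba \cite{BS} observed the same phenomenon for cycles of higher dimension, in
simulations of four models with $d\le4$, and asked what connects the two
quantities. The closest rigorous results that we know are due to Duncan, Kahle and
Schweinhart \cite{DKS}. They identify the threshold for giant $n$-cycles of
plaquettes on the torus when $n\in\{1,d-1\}$, in terms of bond percolation, and when
$n=d/2$, where self-duality gives the value $1/2$. For $1<n<d/2$ their monotonicity
results confine it between a quantity of order $1/d$ and $1/2$. Other notions of
percolation of surfaces are studied in \cite{GHK,HV,KBS}.

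The purpose of this paper is to show that, for face percolation on hyperplane
tessellations, the Euler characteristic locates the threshold exactly in the limit
of high dimension. Let $X$ be stationary, with hyperplanes of at most $e^{\sqrt d}$
directions. Let $p_c^-$ and $p_c^+$ be the values below which the probability of
spanning a large box tends to $0$ and above which it tends to $1$. We prove that
\begin{align}\label{main}
\frac nd-9\eps\le p_c^-\le p_c^+\le\frac nd+9\eps,
\qquad \eps=O\Big(\frac{\log\log d}{\log d}\Big).
\end{align}
If $2\eps\le n/d\le1-2\eps$, then $\delta_0$ has a zero in $[\eps,1-\eps]$, and
every such zero is within $e^{-\eps^3d}$ of $n/d$. No symmetry or mixing property of
$X$ is needed, and homology may be taken over any field.

Section \ref{secnotation} fixes the notation and states two probabilistic tools.
In Section \ref{secsimplex} we show that, below a critical density, a random set of
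faces of a simplex carries very few cycles. The first step is the argument by which
Kudekar et al.\ \cite{KKMPSU} showed that Reed--Muller codes achieve capacity. We
then amplify its error bound to an exponentially small one. In Section
\ref{secmean} we sweep a hyperplane tessellation in a fixed direction and find a
copy of this simplex at every vertex. This yields the mean Euler characteristic and
the mean Betti numbers, see Theorem \ref{tmean}. The main result is Theorem
\ref{tmain} in Section \ref{secthreshold}, which gives \eqref{main} with
exponential bounds. Its proof is a Peierls argument in which we count, in place of
surfaces, small sets that approximate them, in the spirit of Sapozhenko's method
\cite{Sap}. Section \ref{seccubic} treats giant cycles on the torus. One of the two
tools is proved in the Appendix.

\section{Notation and preliminaries}\label{secnotation}

\subsection{Hyperplane tessellations}\label{sechyper}

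{\em General position} means that hyperplanes with a common point have linearly
independent normals. Near each of its vertices, $X$ is then an affine image of the
arrangement of the $d$ coordinate hyperplanes. In particular, a $j$-face is
contained in exactly $2^i\binom{d-j}{i}$ faces of dimension $j+i$.

Choose a linear functional that takes different values at the countably many
vertices, and call it {\em height}. At a vertex $v$ exactly $d$ edges point
upwards. A face containing $v$ has $v$ as its lowest vertex if and only if all its
edges at $v$ point upwards. Hence the $j$-faces with lowest vertex $v$ correspond
to the $j$-element subsets of $\{1,\dots,d\}$, and this correspondence preserves
inclusion.

We say that $X$ {\em has $m$ directions} if its hyperplanes form $m$ parallel
families. Then $m\ge d$, and every face has at most $2m$ facets. Number the
hyperplanes of each family consecutively. The {\em label} of a face with respect to
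a family is $2a$ if the face lies in hyperplane number $a$, and $2a+1$ if its
relative interior lies between the hyperplanes $a$ and $a+1$. A face is determined
by its $m$ labels, and corresponding labels of a face and of one of its facets
differ by at most one.

\subsection{Cycles and cocycles}\label{seccycles}

We fix a field $\F$ and orient all faces. Homology is taken with coefficients in
$\F$. A {\em chain} is a function $z$ from the $n$-faces to $\F$, whose support may
be infinite. It is a {\em cycle} if, for each $(n-1)$-face, the signed sum of $z$
over the $n$-faces containing it vanishes. It is a {\em cocycle} if, for each
$(n+1)$-face, the signed sum of $z$ over its facets vanishes. We call these linear
equations {\em checks} and treat the following two settings together.
\begin{center}
\begin{tabular}{lllll}
setting & checks & $\omega$ & $q$ & $\rho$\\ \hline
black & $(n-1)$-faces & black $n$-faces & $p$ & $n/d$\\
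white & $(n+1)$-faces & white $n$-faces & $1-p$ & $1-n/d$
\end{tabular}
\end{center}
In both settings $\omega$ contains each $n$-face independently with probability
$q$. For a finite set $A$ of $n$-faces, $K(A)$ denotes the space of chains that are
supported in $A$ and satisfy all checks.

Every $n$-face is involved in at least $\rho d$ checks, since it has at least $n+1$
facets and is a facet of $2(d-n)$ faces. Two distinct $n$-faces are involved in at
most one common check, and we call them {\em adjacent} if there is one. Distance
and connectedness of $n$-faces refer to this graph. If a chain satisfies a check,
then so does its restriction to any component of its support.

Suppose that $X$ has $m$ directions. Then each $n$-face is involved in at most $2m$
checks, and each check involves at most $2m$ faces. Labels of adjacent faces differ
by at most two. Therefore a ball of radius $r$ contains at most $(4r+1)^m$ faces.

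\subsection{Two probabilistic tools}

Let $E$ be a finite set. Under $\BP_q$ the random set $\omega\subset E$ contains
each element independently with probability $q$. For an increasing event $A$ let
$I_e$ be the probability that $e$ is pivotal for $A$. Russo's formula states that
$\sum_eI_e=\mathrm d\BP_q(A)/\mathrm dq$. By Talagrand's inequality
\cite[Theorem 1.1]{Tal} there is an absolute constant $c_1$ such that
\begin{align}\label{tal}
\BP_q(A)(1-\BP_q(A))\le c_1\sum_{e\in E}\frac{I_e}{\log(4/I_e)},\quad 0<q<1.
\end{align}
(The inequality in \cite{Tal} has the additional factor
$q(1-q)\log\frac{2}{q(1-q)}\le1$, and $1/(q(1-q))\ge4$ in place of $4$.)
Throughout the paper we put
\begin{align}\label{const}
\lambda:=\min\Big(1,\frac1{2c_1}\Big)\log d,\qquad
\eps:=\frac{7\log\log d}{\lambda},\qquad \kappa:=e^{-\eps^3d}.
\end{align}
We always assume that $d\ge d_0$, where $d_0$ is a sufficiently large absolute
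constant. In particular, $1/\log d\le\eps\le1/8$.

The second tool turns a bound on the mean dimension of a space of solutions into an
exponential bound on the size of their supports. Let $K$ be a linear subspace of
$\F^E$ and let $N\subset E$. Let $K(\omega)$ consist of the elements of $K$
supported in $\omega$, and let $C(\omega)$ be the union of their supports. Let
$D(\omega)$ be the dimension of the space of restrictions to $N$ of the elements of
$K(\omega)$. Note that $D(\omega)\le|C(\omega)\cap N|$.

\begin{lemma}\label{lthin}
Let $y>0$ and $0\le q\le1-2\eps$. If $\BE_{q+2\eps}D\le\eps y/4$, then
\begin{align*}
\BP_q(|C(\omega)\cap N|\ge y)\le2e^{-\eps^2y}.
\end{align*}
\end{lemma}

\section{Percolation on a simplex}\label{secsimplex}

Let $1\le k\le d-1$ and let $E$ be the set of $k$-element subsets of
$\{1,\dots,d\}$. Let $\partial$ be the simplicial boundary operator on $\F^E$ and
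let $K$ be its kernel. We use the notation $K(\omega)$ and $C=C(\omega)$ of Lemma
\ref{lthin}. The set $\omega$ defines a Linial--Meshulam complex \cite{LM}. For
fixed $k$ and real coefficients its homology was determined by Linial and Peled
\cite{LP}. Here $k$ is comparable with $d$, and the field is arbitrary.

\begin{proposition}\label{psimplex}
If $0\le q\le k/d-7\eps$, then $\BP_q(e\in C)\le\kappa$ for all $e\in E$.
\end{proposition}

The proof rests on two lemmas. Define
\begin{align*}
h(q)&:=\BP_q\big(\partial e\in\mathrm{span}\{\partial e':e'\in\omega\setminus\{e\}\}\big),\\
b(q)&:=|E|^{-1}\,\BE_q\dim K(\omega).
\end{align*}
By symmetry $h$ does not depend on $e$. It is increasing, with $h(0)=0$ and
$h(1)=1$. Adding $e$ to $\omega\setminus\{e\}$ raises $\dim K$ by one on the event
defining $h$, and leaves it unchanged otherwise. Moreover, $\partial$ has rank
$\binom{d-1}{k-1}=\frac kd|E|$. Hence
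\begin{align}\label{area}
b'=h,\qquad \int_0^1(1-h(q))\,\mathrm dq=\frac kd,\qquad \BP_q(e\in C)=qh(q).
\end{align}
The first lemma is the argument of \cite{KKMPSU}, applied to this situation.

\begin{lemma}\label{lcrude}
We have $h(k/d-t)\le e^{2-\lambda t}$ for $0\le t\le k/d$.
\end{lemma}
{\em Proof.} Assume first that $d\ne2k$. The event defining $h$ is invariant under
all permutations of $\{1,\dots,d\}$ that preserve $e$. The orbit of $e'\ne e$ has
$\binom kj\binom{d-k}j$ elements, where $j:=|e\setminus e'|$. Since
$1\le j<\max(k,d-k)$, this number is at least $d/2$. Russo's formula gives
$I_{e'}\le2h'/d$. If $h'\le\sqrt d$, then \eqref{tal} yields
$h'\ge\lambda h(1-h)$. If $h'>\sqrt d$, the same inequality is trivial.

Let $h(q_*)=1/2$. Integrating the differential inequality, we obtain
$h(q)\le e^{-\lambda(q_*-q)}$ for $q\le q_*$ and $1-h(q)\le e^{-\lambda(q-q_*)}$
for $q\ge q_*$. The second bound and \eqref{area} give $k/d\le q_*+1/\lambda$. The
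first bound then gives $h(k/d-t)\le e^{1-\lambda t}$.

If $d=2k$ we pass to $\{1,\dots,d+1\}$. This can only increase $h$ and $\lambda$,
and it lowers $k/d$ by at most $1/d\le1/\lambda$. \qed

\bigskip

The second lemma is deterministic. It shows that a locally sparse set carries few
cycles. The proof uses the lexicographic pairing familiar from discrete Morse
theory, for a random order. Let $N(e):=\{e'\in E:|e\cap e'|=k-1\}$.

\begin{lemma}\label{llex}
For every $A\subset E$,
\begin{align*}
\dim K(A)\le\frac1{k(k+1)}\sum_{e\in A}|A\cap N(e)|.
\end{align*}
\end{lemma}
{\em Proof.} Order $\{1,\dots,d\}$ uniformly at random and order $E$
lexicographically. For $e\in A$ let $j$ be the first element of $e$ and put
$f(e):=e\setminus\{j\}$. Call $e$ {\em bad} if $f(e)\cup\{i\}\in A$ for some $i$
preceding $j$. If $e$ is not bad, then it is the first member of $A$ containing
$f(e)$.

The boundaries of the members of $A$ that are not bad are linearly independent.
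Indeed, consider a non-trivial combination, and let $e$ be the last set with a
non-zero coefficient. No other set in the combination contains $f(e)$, so the
coefficient of $f(e)$ does not vanish. Hence $\dim K(A)$ is at most the number of
bad sets.

A given $(e\setminus\{j\})\cup\{i\}\in A\cap N(e)$ makes $e$ bad only if $i$ and
$j$ are the first and the second element of $e\cup\{i\}$. This has probability
$1/(k(k+1))$. Taking expectations gives the assertion. \qed

\bigskip

{\em Proof of Proposition \ref{psimplex}.} The hypothesis implies $k\ge7\eps d$, so
that $|N(e)|=k(d-k)\le k^2/(7\eps)$. By Lemma \ref{lcrude} and \eqref{const},
\begin{align*}
h(k/d-\eps)\le e^2(\log d)^{-7}\le\eps^6.
\end{align*}
Let $q\le k/d-3\eps$. We apply Lemma \ref{lthin} with $N=N(e)$ and $y=\eps^3k^2$.
Its hypothesis holds because $\BE_{q+2\eps}D\le\eps^6|N(e)|\le\eps y/4$. Thus
\begin{align*}
\BP_q(|C\cap N(e)|\ge\eps^3k^2)\le2e^{-\eps^5k^2}.
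\end{align*}
Since $K(\omega)=K(C)$, Lemma \ref{llex} gives
\begin{align*}
\dim K(\omega)\le\eps^3|C|
+\frac1{7\eps}\sum_{e\in E}\I\{|C\cap N(e)|\ge\eps^3k^2\}.
\end{align*}
Taking expectations and using \eqref{area}, we arrive at
\begin{align*}
b(q)\le\eps^3b'(q)+\tau,\qquad \tau:=\eps^{-1}e^{-\eps^7d^2}.
\end{align*}
So $(b(q)-\tau)e^{-q/\eps^3}$ is non-decreasing on $[0,k/d-3\eps]$. As $b\le1$, it
follows that $b(k/d-4\eps)\le\tau+e^{-1/\eps^2}$. Now $h=b'$ is increasing, and
$\eps^{-2}/\log d\to\infty$ as $d\to\infty$. Therefore
\begin{align}\label{poly}
h(k/d-5\eps)\le\eps^{-1}\big(\tau+e^{-1/\eps^2}\big)\le d^{-2}.
\end{align}

Finally let $q\le k/d-7\eps$. If $e\in C$, then each of the $k$ facets of $e$ lies
in another member of $C$, so that $|C\cap N(e)|\ge k$. By \eqref{poly} we have
$\BE_{q+2\eps}D\le1\le\eps k/4$. Lemma \ref{lthin} with $y=k$ yields
$\BP_q(e\in C)\le2e^{-\eps^2k}\le\kappa$. \qed

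\begin{remark}\label{rdual}\rm
Taking complements turns the coboundary operator on $k$-element sets into the
boundary operator on $(d-k)$-element sets, up to the signs of rows and columns.
Hence Proposition \ref{psimplex} also holds for cocycles, with $k/d$ replaced by
$1-k/d$.
\end{remark}

\section{Mean value analysis}\label{secmean}

Let $X$ be a stationary hyperplane tessellation, with no restriction on the
directions. The faces are coloured conditionally on $X$. We assume that
\begin{align}\label{locfin}
\text{the mean number of faces meeting a bounded set is finite.}
\end{align}
This holds for Poisson hyperplane tessellations, since the number in question is
bounded by a polynomial in a Poisson variable. Let $\gamma_j$ be the intensity of
the $j$-faces. Let $W_t:=t^{1/d}W$, where $W$ is a polytope of volume one. We write
$\chi$ for the Euler characteristic and $\beta_j$ for the Betti numbers, and define
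\begin{align}\label{delta}
\delta_0(p):=\lim_{t\to\infty}t^{-1}\,\BE\chi(Z\cap W_t).
\end{align}
This is the density computed for general tessellations in
\cite[Theorem 3.1]{LO}. The next result shows that, away from $n/d$, it is
accounted for by a single Betti number.

\begin{theorem}\label{tmean}
Assume \eqref{locfin} and let $n/d$ and $p$ belong to $[\eps,1-\eps]$. Then the
limit \eqref{delta} exists and
\begin{align}\label{euler}
\Big|\delta_0(p)-(-1)^n\gamma_n\Big(p-\frac nd\Big)\Big|\le\kappa\gamma_n.
\end{align}
Put $j_0:=n-1$ if $p\le n/d-7\eps$, and $j_0:=n$ if $p\ge n/d+7\eps$. In both cases
\begin{align}\label{betti}
\limsup_{t\to\infty}t^{-1}\,\BE\sum_{j\ne j_0}\beta_j(Z\cap W_t)\le2\kappa\gamma_n.
\end{align}
\end{theorem}

The main ingredient is the following bound, which holds for a fixed tessellation
and for every finite set of faces.

\begin{lemma}\label{lsweep}
Consider a deterministic hyperplane tessellation and either setting of Section
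\ref{seccycles}. If $q\le\rho-7\eps$, then every finite set $A$ of $n$-faces
satisfies
\begin{align*}
\BE\dim K(\omega\cap A)\le\kappa|A|.
\end{align*}
\end{lemma}
{\em Proof.} Let $E_v$ be the set of $n$-faces with lowest vertex $v$. As in
Section \ref{sechyper} we identify $E_v$ with the $n$-element subsets of
$\{1,\dots,d\}$. The checks with lowest vertex $v$, restricted to $E_v$, are then
the simplicial cycle equations in the black setting and the simplicial cocycle
equations in the white setting, up to orientation. Let $K_v$ and $C_v$ denote the
corresponding objects of Section \ref{secsimplex}.

In the black setting, a check with lowest vertex $v$ involves only faces in $E_v$
and faces whose lowest vertex is lower than $v$. Suppose that
$z\in K(\omega\cap A)$ vanishes on $E_u$ for all $u$ lower than $v$. Then its
restriction to $E_v$ belongs to $K_v(\omega\cap A\cap E_v)$. Going through the
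finitely many relevant vertices from the bottom to the top, we obtain
\begin{align*}
\dim K(\omega\cap A)\le\sum_v\dim K_v(\omega\cap A\cap E_v)
\le\sum_v|A\cap C_v(\omega\cap E_v)|.
\end{align*}
In the white setting, a check with lowest vertex $v$ involves only faces in $E_v$
and faces whose lowest vertex is higher than $v$. The same inequality follows by
going from the top to the bottom. Proposition \ref{psimplex} and Remark \ref{rdual}
complete the proof. \qed

\bigskip

{\em Proof of Theorem \ref{tmean}.} Let $L_t$ be the complex of faces contained in
the interior of $W_t$, and let $M_t$ be the number of faces meeting $\partial W_t$.
Stationarity and \eqref{locfin} give $\BE M_t=o(t)$. The mean number of $j$-faces of
$L_t$ is at most $\gamma_jt$, and it equals $\gamma_jt+o(t)$. Counting faces by
their lowest vertices, we recover the well-known relation
$\gamma_j=\binom dj\gamma_0$.

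The intersections of faces of $X$ with faces of $W_t$ make $W_t$ a polytopal
complex. It has $O(M_t)$ cells outside $L_t$, and $Z\cap W_t$ is a subcomplex.
Attaching one cell to a complex changes exactly one Betti number, and changes it by
one. Hence the Betti numbers of $Z\cap W_t$ and $Z\cap L_t$ differ by $O(M_t)$, and
\begin{align}\label{acyclic}
\sum_j\beta_j(L_t)\le1+O(M_t).
\end{align}
In particular the limit \eqref{delta} exists. It is the alternating sum of the
intensities of the black faces.

Let $Z'_t$ consist of the $(n-1)$-skeleton and the black $n$-faces of $L_t$. Let
$U_t$ be the number of faces of $L_t$ that are white of dimension less than $n$ or
black of dimension greater than $n$. Then
\begin{align}\label{compare}
\sum_j|\beta_j(Z\cap L_t)-\beta_j(Z'_t)|\le U_t.
\end{align}
An $(n-i)$-face lies in at least $\binom{d-n+i}{i}\ge i(d-n)$ faces of dimension
$n$, so it is white with probability at most $e^{-i\eps^2d}$. An $(n+i)$-face
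contains at least $\binom{n+1+i}{i}\ge in$ faces of dimension $n$, so it is black
with probability at most $e^{-i\eps^2d}$. Since $\gamma_{n\pm i}\le d^i\gamma_n$,
\begin{align}\label{U}
\BE U_t\le2\gamma_nt\sum_{i\ge1}\big(de^{-\eps^2d}\big)^i\le\kappa\gamma_nt.
\end{align}
The identity $\sum_{j<n}(-1)^j\binom dj=(-1)^{n-1}\frac nd\binom dn$ shows that
\begin{align*}
\BE\chi(Z'_t)=(-1)^n\gamma_n(p-n/d)\,t+o(t).
\end{align*}
Together with \eqref{compare} and \eqref{U}, this proves \eqref{euler}.

We have $\beta_j(Z'_t)=\beta_j(L_t)$ for $j<n-1$ and $\beta_j(Z'_t)=0$ for $j>n$.
Let $A_t$ be the set of $n$-faces of $L_t$. In the black setting,
$\beta_n(Z'_t)=\dim K(\omega\cap A_t)$. In the white setting we claim that
\begin{align}\label{cobound}
\beta_{n-1}(Z'_t)\le\beta_{n-1}(L_t)+M_t+\dim K(\omega\cap A_t).
\end{align}
Indeed, the coboundary operator of $L_t$ maps the $(n-1)$-cocycles of $Z'_t$ to
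functions supported in $\omega\cap A_t$, and its kernel consists of the
$(n-1)$-cocycles of $L_t$. The functions in its image satisfy the checks of all
$(n+1)$-faces of $L_t$. At most $M_t$ further checks involve a face of $A_t$, and
\eqref{cobound} follows. We now apply Lemma \ref{lsweep} conditionally on $X$, in
the black setting if $j_0=n-1$ and in the white setting if $j_0=n$. With
\eqref{acyclic}--\eqref{U} this gives \eqref{betti}. \qed

\section{Percolation thresholds}\label{secthreshold}

Unless stated otherwise, $X$ is now a deterministic hyperplane tessellation with
$m$ directions. A {\em box} is a parallelepiped $\Lambda$ whose facets lie in
hyperplanes of $X$. It has {\em width at least $R$} if, in each of its $d$
directions, the parallel hyperplanes of $X$ cut it into at least $R$ slabs. In
suitable affine coordinates we write $\Lambda=Q\times Q'$, where $Q\subset\R^n$ and
$Q'\subset\R^{d-n}$ are cubes, and put $\partial_n\Lambda:=\partial Q\times Q'$. We
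say that $Z$ {\em spans} $\Lambda$ if there is a chain of black $n$-faces in
$\Lambda$ whose boundary lies in $\partial_n\Lambda$ and whose class in
$H_n(\Lambda,\partial_n\Lambda)\cong\F$ is non-zero. For $n=1$ this means that a
black path joins two given opposite facets.

\begin{theorem}\label{tmain}
Let $n\in\{1,\dots,d-1\}$ and let $X$ have $m\le e^{\sqrt d}$ directions. There is
$R_0=R_0(d,m)$ with the following property. If a box $\Lambda$ has width at least
$R\ge R_0$ and contains $N_\Lambda$ faces of dimension $n$, then
\begin{align}
\BP(Z\text{ spans }\Lambda)&\le N_\Lambda e^{-\eps^2R/12},
&&p\le n/d-9\eps,\label{sub}\\
\BP(Z\text{ spans }\Lambda)&\ge1-N_\Lambda e^{-\eps^2R/12},
&&p\ge n/d+9\eps.\label{super}
\end{align}
In the first case, almost surely, the support of every black cycle has only finite
components. In the second case the same holds for white cocycles.
\end{theorem}

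We derive the theorem from a one-arm estimate that holds in both settings. For an
$n$-face $\sigma$ and an integer $R\ge1$, let $\mathcal A(\sigma,R)$ be the event
that some chain $z$ supported in $\omega$ has the following two properties.
\begin{itemize}
\item[(i)] It satisfies every check that involves a face at distance less than $R$
from $\sigma$.
\item[(ii)] Its support contains a path from $\sigma$ to a face at distance $R$
from $\sigma$.
\end{itemize}
This event depends only on the faces within distance $R$ of $\sigma$.

\begin{proposition}\label{parm}
Let $X$ have $m\le e^{\sqrt d}$ directions and let $q\le\rho-9\eps$. There is
$R_1=R_1(d,m)$ such that
\begin{align*}
\BP(\mathcal A(\sigma,R))\le e^{-\eps^2R/4},\quad R\ge R_1.
\end{align*}
\end{proposition}
{\em Proof.} Assume that $\mathcal A(\sigma,R)$ occurs, and let $z$ be a chain as
in its definition. Note that $\rho\ge9\eps$. Put
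\begin{align*}
\alpha:=\frac{\eps}{16m},\qquad \varphi:=\frac{\log d}{\eps d}.
\end{align*}

We first find a piece of $z$ with small boundary. For $r\le R$ let $S_r$ be the
component of $\sigma$ in the set of faces of $\supp z$ within distance $r$ of
$\sigma$. Let $B_r$ consist of the faces of $S_r$ at distance exactly $r$. Then
$|S_r|\ge r$ and $S_{r-1}\subset S_r\setminus B_r$. If $|B_r|>\alpha|S_r|$ for all
integers $r\in(R/2,R]$, then
\begin{align*}
(1-\alpha)^{-R/2}\le|S_R|\le(4R+1)^m,
\end{align*}
which is false for large $R$. So we can fix $r$ such that $S:=S_r$ and $B:=B_r$
satisfy
\begin{align*}
s:=|S|\ge R/2,\qquad |B|\le\alpha s.
\end{align*}
Consider a check that involves a face of $S\setminus B$. By (i) it is satisfied by
$z$, and all faces of $\supp z$ that it involves belong to $S$. This has two
consequences. First, the restriction $z_S$ of $z$ to $S$ satisfies every check that
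involves no face of $B$. Second, every face of $S\setminus B$ has at least $\rho d$
neighbours in $S$, one for each of its checks.

Next we approximate $S$ by a much smaller set. Select the faces of $S$
independently with probability $(\log d)/(\rho d)$. A face of $S\setminus B$ has no
selected neighbour with probability at most $1/d$. Let $F$ consist of the selected
faces, the faces of $S\setminus B$ without a selected neighbour, the faces of $B$
and $\sigma$. For $R\ge2d$ the mean size of $F$ is at most
\begin{align*}
\Big(\frac{\log d}{9\eps d}+\frac1d+\alpha\Big)s+1\le\varphi s.
\end{align*}
We fix a choice with $|F|\le\varphi s$. Let $A(F)$ be the set of all $n$-faces that
belong to $F$ or are adjacent to a face of $F$. Then $S\subset A(F)$ and
$|A(F)|\le5m^2s$.

Since $S$ is connected, $F$ is connected in the graph that joins faces at distance
at most three. The degrees of that graph are at most $\Delta:=128m^6$, so it has at
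most $(e\Delta)^f$ connected sets of size $f$ containing $\sigma$. Moreover,
$B\subset F$. For given $s$, the number of possible pairs $(F,B)$ is therefore at
most
\begin{align}\label{count}
(4e\Delta)^{\varphi s}\le\exp\big(7\sqrt d\,\varphi s\big)\le e^{\eps^2s/4}.
\end{align}

Now fix $s$ and one of these pairs. We apply Lemma \ref{lthin} with $E=N=A(F)$, to
the space of chains that are supported in $A(F)$ and satisfy all checks involving
no face of $B$. At most $2m|B|\le\eps s/8$ checks have been dropped. Since
$q+2\eps\le\rho-7\eps$, Lemma \ref{lsweep} gives
\begin{align*}
\BE_{q+2\eps}D\le5m^2\kappa s+\frac{\eps s}8\le\frac{\eps s}4,
\end{align*}
where we have used $m^2\kappa\le\exp(2\sqrt d-\eps^3d)$. If the pair $(F,B)$ arises
from $z$ as above, then $z_S$ belongs to this space and is supported in $\omega$,
so that $|C(\omega)|\ge s$. By Lemma \ref{lthin} the latter event has probability
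at most $2e^{-\eps^2s}$. Combining this with \eqref{count}, we obtain
\begin{align*}
\BP(\mathcal A(\sigma,R))\le\sum_{s\ge R/2}2e^{-3\eps^2s/4}\le e^{-\eps^2R/4}
\end{align*}
for all sufficiently large $R$. \qed

\bigskip

{\em Proof of Theorem \ref{tmain}.} The last two assertions are immediate from
Proposition \ref{parm}. Put $r:=\lfloor R/2\rfloor-2$ and choose $R_0$ so that
$r\ge\max(R/3,R_1)$. It suffices to show that spanning implies
$\mathcal A(\sigma,r)$ in the black setting, and that failure to span implies
$\mathcal A(\sigma,r)$ in the white setting, in each case for some
$\sigma\subset\Lambda$. We may assume that in the $i$-th direction of $\Lambda$ its
faces have labels between $0$ and $2a_i$, where $a_i\ge R$.

Suppose that a black chain $z$ spans $\Lambda$. After passing to a component we may
assume that $\supp z$ is connected. Choose $x\in Q$ such that, for each $i\le n$,
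it lies in an open slab whose label is within one of $a_i$. The set
$\Lambda\setminus(\{x\}\times Q')$ deformation retracts onto $\partial_n\Lambda$.
Hence some $\sigma\in\supp z$ meets $\{x\}\times Q'$, and its first $n$ labels are
those of $x$. Every check violated by $z$ lies in $\partial_n\Lambda$. A face
involved in such a check has a label that differs by at least $R-2$ from the
corresponding label of $\sigma$, so its distance from $\sigma$ is at least $r$.
Some check is violated, because $\Lambda$ is contractible and the class of $z$ is
non-zero. Thus $\mathcal A(\sigma,r)$ occurs, and \eqref{sub} follows.

Suppose now that $Z$ does not span $\Lambda$. Choose $x'\in Q'$ such that, for each
$i>n$, it lies in a hyperplane whose label is within one of $a_i$. Let $x''$ be a
vertex of $Q'$. The sets $Q\times\{x'\}$ and $Q\times\{x''\}$ are unions of
$n$-faces. They define chains $z'$ and $z''$ that represent the same generator of
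$H_n(\Lambda,\partial_n\Lambda)$.

Let $V$ be the set of white $n$-faces of $\Lambda$ not contained in
$\partial_n\Lambda$. There is no $(n+1)$-chain $w$ in $\Lambda$ such that
$z'+\partial w$ vanishes on $V$. Otherwise we could discard the faces in
$\partial_n\Lambda$ from $z'+\partial w$ and obtain a black spanning chain. By
linear algebra there is a chain $y$ supported in $V$ that satisfies the checks of
all $(n+1)$-faces of $\Lambda$ and has $\langle y,z'\rangle\ne0$, where
$\langle\cdot,\cdot\rangle$ is the standard pairing. We may again assume that
$\supp y$ is connected.

The chain $y$ annihilates boundaries of chains in $\Lambda$ as well as chains in
$\partial_n\Lambda$. Hence $\langle y,z''\rangle=\langle y,z'\rangle\ne0$. So
$\supp y$ contains a face $\sigma\subset Q\times\{x'\}$ and a face in
$Q\times\partial Q'$, and their distance is at least $r$. A check violated by $y$
is an $(n+1)$-face not contained in $\Lambda$ that has a facet in $V$. This facet
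lies in $Q\times\partial Q'$. Every face involved in the check therefore has a
label that differs by at least $R-3$ from the corresponding label of $\sigma$, and
its distance from $\sigma$ is at least $r$. Thus $\mathcal A(\sigma,r)$ occurs, and
\eqref{super} follows. \qed

\bigskip

We return to random tessellations. Let $X$ be stationary and satisfy
\eqref{locfin}. Assume that it has $m$ non-random directions, each of which occurs
almost surely. Fix an ordered list of $d$ linearly independent directions among
them. Let $\Lambda_R$ be the box bounded by the $R$-th hyperplanes on either side
of the origin in these directions, and define
\begin{align*}
p_c^-&:=\sup\{p:\BP(Z\text{ spans }\Lambda_R)\to0\text{ as }R\to\infty\},\\
p_c^+&:=\inf\{p:\BP(Z\text{ spans }\Lambda_R)\to1\text{ as }R\to\infty\}.
\end{align*}

\begin{corollary}\label{cmain}
If $m\le e^{\sqrt d}$, then \eqref{main} holds for all $n\in\{1,\dots,d-1\}$. If in
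addition $2\eps\le n/d\le1-2\eps$, then $\delta_0$ has a zero in $[\eps,1-\eps]$,
and every such zero $p_0$ satisfies
\begin{align*}
|p_c^--p_0|\le10\eps,\qquad|p_c^+-p_0|\le10\eps.
\end{align*}
\end{corollary}
{\em Proof.} Each family of parallel hyperplanes defines a non-empty stationary
point process on a line. By the ergodic theorem it has almost surely a positive and
finite density. Hence $\Lambda_R$ meets $O(R)$ hyperplanes and contains $O(R^d)$
faces, almost surely. Theorem \ref{tmain}, applied conditionally on $X$, and
dominated convergence give \eqref{main}. By \eqref{euler} the continuous function
$\delta_0$ changes sign on $[\eps,1-\eps]$, and its zeros there are within
$\kappa\le\eps$ of $n/d$. \qed

\begin{example}\rm
Corollary \ref{cmain} covers every stationary Poisson hyperplane tessellation whose
directional distribution is concentrated on at most $e^{\sqrt d}$ directions
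spanning $\R^d$. It also covers superpositions of that many independently and
uniformly shifted families of equidistant hyperplanes. The cells of these
tessellations differ widely in shape. Nevertheless, if $n/d\to a\in(0,1)$, then
$p_c^-$, $p_c^+$ and $p_0$ always tend to $a$.
\end{example}

\begin{remark}\rm
We do not prove that $p_c^-=p_c^+$ in a fixed dimension. The error in \eqref{main}
is additive, so it gives no information on the ratio of the threshold to $n/d$ when
$n=O(\eps d)$. That ratio need not tend to one: for bond percolation on $\Z^d$ the
threshold is asymptotic to $1/(2d)$, see \cite{Kes}. Finally, Proposition
\ref{parm} needs a bound on the number of facets of a cell. For Poisson hyperplanes
with a continuous directional distribution we therefore obtain Theorem \ref{tmean},
but not Corollary \ref{cmain}.
\end{remark}

\section{Giant cycles in the cubic tessellation}\label{seccubic}

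In this section we consider $n$-percolation on the cubic tessellation of the torus
$\mathbb T_L:=\R^d/L\Z^d$. Following \cite{BS,DKS}, a cycle is called {\em giant}
if its class in $H_n(\mathbb T_L)$ is non-zero. Let
$\mathcal H_L\subset H_n(\mathbb T_L)$ be the space of classes of black cycles.

\begin{corollary}\label{ctorus}
Let $n\in\{1,\dots,d-1\}$. As $L\to\infty$ we have, exponentially fast,
\begin{align*}
\BP(\mathcal H_L=0)&\to1,&&p\le n/d-9\eps,\\
\BP(\mathcal H_L=H_n(\mathbb T_L))&\to1,&&p\ge n/d+9\eps.
\end{align*}
\end{corollary}
{\em Proof.} Let $r:=\lfloor L/3\rfloor$. For large $L$, the faces within distance
$r$ of a given face, together with their checks, lie in an open cube that is
embedded in the torus. So Proposition \ref{parm}, with $m=d$, applies to the events
$\mathcal A(\sigma,r)$. The probability that at least one of them occurs is at most
$\binom dnL^de^{-\eps^2r/4}$.

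If $\mathcal H_L\ne0$, then there is a giant black cycle with connected support.
This support is not contained in an embedded cube. Hence some
$\mathcal A(\sigma,r)$ occurs in the black setting.

If $\mathcal H_L\ne H_n(\mathbb T_L)$, then some cocycle $y$ with non-zero class in
$H^n(\mathbb T_L)$ annihilates all black cycles. By linear algebra, $y$ agrees with
a coboundary on the black faces. Subtracting this coboundary and passing to a
component, we obtain a white cocycle with connected support and non-zero class. Its
support is not contained in an embedded cube, since $n<d$. Hence some
$\mathcal A(\sigma,r)$ occurs in the white setting. \qed

\bigskip

The authors of \cite{DKS} consider the value of $p$ at which a giant cycle exists
with probability $1/2$. They denote its lower and upper limits as $L\to\infty$ by
$q_c^\square(n,d)$ and $p_c^\square(n,d)$, and they conjecture that the two are
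equal. Corollary \ref{ctorus} shows that, over every field,
\begin{align*}
\max_{1\le n\le d-1}\Big(\Big|q_c^\square(n,d)-\frac nd\Big|
+\Big|p_c^\square(n,d)-\frac nd\Big|\Big)=O\Big(\frac{\log\log d}{\log d}\Big).
\end{align*}
In particular, the $d-1$ thresholds of plaquette percolation become uniformly
distributed on $[0,1]$ as $d\to\infty$.

\begin{appendix}
\section{Appendix}

Here we prove Lemma \ref{lthin}. The first half of the proof is a variant of the
argument for \cite[Theorem 2.53]{Gri}.

\bigskip

{\em Proof of Lemma \ref{lthin}.} Adding an element to $\omega$ raises $D$ by zero
or one. Hence both $D(\omega)$ and $|\omega|-D(\omega)$ are increasing, and so is
the event $A:=\{D\ge\eps y/2\}$. For $q+\eps\le u<q+2\eps$, Harris' inequality and
the hypothesis give
\begin{align*}
u(1-u)\frac{\mathrm d}{\mathrm du}\BP_u(A)&=\CV_u(|\omega|,\I_A)\ge\CV_u(D,\I_A)\\
&\ge\Big(\frac{\eps y}2-\BE_uD\Big)\BP_u(A)\ge\frac{\eps y}4\,\BP_u(A).
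\end{align*}
Since $u(1-u)\le1/4$, integration yields
\begin{align}\label{a1}
\BP_{q+\eps}(A)\le e^{-\eps^2y}.
\end{align}

Let $\omega'$ have distribution $\BP_{q+\eps}$. We obtain a set $\omega$ with
distribution $\BP_q$ by deleting each element of $\omega'$ independently with
probability $\pi:=\eps/(q+\eps)\ge\eps$. We reveal the deletions one at a time. Let
$\omega''$ be the current set, which initially equals $\omega'$. As long as
$C(\omega'')\cap N$ has an element that has not been examined, we examine one such
element and delete it with probability $\pi$. Every deletion lowers $D(\omega'')$,
because it imposes a non-trivial linear condition on the restrictions to $N$. So
this procedure makes at most $D(\omega')$ deletions.

When it stops, all elements of $C(\omega'')\cap N$ have been examined. The
remaining deletions can only make this set smaller. Therefore, on the event
$\{|C(\omega)\cap N|\ge y\}$, the procedure makes at least $\lceil y\rceil$
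examinations, and at most $D(\omega')$ of the first $\lceil y\rceil$ result in a
deletion. If $\xi$ is binomial with parameters $\lceil y\rceil$ and $\pi$, it
follows that
\begin{align*}
\BP_q(|C(\omega)\cap N|\ge y)\le\BP_{q+\eps}(A)+\BP(\xi<\eps y/2).
\end{align*}
By Chernoff's bound the last term is at most $e^{-\eps y/8}\le e^{-\eps^2y}$.
Together with \eqref{a1} this proves the lemma. \qed
\end{appendix}

\end{document}
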